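\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}{{\bf Proof. }}{\hfill $\square$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Lie}{\mathcal L}

\begin{document}
\title[Elliptic CR-manifolds with large isotropy]{Elliptic CR-manifolds with large isotropy and projective normal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Ezhov and Schmalz: the isotropy group of a torsion-free elliptic CR-manifold has dimension 10 for the quadric, dimension 4 for the manifolds given by two explicit series of second order ODE, and smaller dimension otherwise. Two isotropic symmetries force the ODE or its dual to be cubic in $y'$. In projective normal coordinates the classification then reduces to a linear equation for one $1$-form. An example shows that torsion-freeness cannot be omitted.
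\end{abstract}

\maketitle

\section{Introduction}

In \cite{ES05} Ezhov and Schmalz determined the torsion-free elliptic CR-manifolds whose isotropy group has dimension at least $4$. Apart from the quadric, where the dimension is $10$, these are the manifolds that correspond to the complex ODE
\begin{align}
y''&=y^k(y-xy')^3,\label{first}\\
y''&=y^\ell y'(y-xy')^2+Cy^{2\ell+2}(y-xy')^3\label{second}
\end{align}
at $x=y=y'=0$, with integers $k,\ell\ge0$ and $C\in\C$. For them the dimension is exactly $4$.

The proof in \cite{ES05} is the last step of a longer argument. It takes from \cite{ES03} the passage from non-linearizable isotropy to ODE with the shear symmetry $y\partial_x$, the normal form of such ODE, and the description of all ODE with more than one shear. The bound in the remaining cases is quoted from a further paper of the same authors.

The aim of this paper is a proof that needs none of these results. It uses no Cartan connection, no Chern--Moser type normal form and no criterion for equivalence to $y''=0$. The idea is to make all isotropic symmetries projective by one explicit change of coordinates, before looking for a shear. The shear then appears as a commutator of triangular $2\times2$ matrices.

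The tools are classical. The relative invariant $B_{pppp}$ of an ODE $y''=B(x,y,p)$, $p=y'$, is due to Tresse \cite{Tr}; for duality and the geometry of cubic ODE see Cartan \cite{Ca}. We use the weights of Chern and Moser \cite{CM} and the projective normal coordinates of Veblen and Thomas \cite{VT}. The principle that a symmetry with a degenerate zero forces curvature to vanish is known from Nagano and Ochiai \cite{NO} and \v Cap and Melnick \cite{CMe}. Kruglikov and The \cite{KT} treat such symmetries, and the isotropy dimension of second order ODE, by means of the Cartan connection. Complete normal forms for general second order ODE are given in \cite{KZ,OS}. What we need from this circle of ideas is proved below.

Section \ref{prel} recalls the correspondence between CR-manifolds and ODE. In Section \ref{dual} we reduce the problem to cubic ODE, and in Section \ref{norm} we construct normal coordinates for them. Section \ref{class} contains the classification and the theorem. Finally, Section \ref{tors} shows that torsion-freeness, the standing assumption of \cite[Section 2]{ES05}, is necessary.

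\section{Preliminaries}\label{prel}

Let $(M,D,J)$ be an elliptic CR-manifold of CR-dimension two and CR-codimension two. All objects are germs at a point $o\in M$. The Levi form splits $D$ into two complex line bundles $D^+$ and $D^-$, and $M$ carries a canonical almost complex structure that equals $J$ on $D^+$ and $-J$ on $D^-$. As in \cite{ES05}, $M$ is \emph{torsion-free} if it is embeddable and $D^+$, $D^-$ and the canonical almost complex structure are integrable. We assume this until Section \ref{tors} and regard $M$ as a complex $3$-fold.

The following correspondence is from \cite{ES03,ES05}. We include the argument for completeness.

\begin{prop}\label{corr}
There are holomorphic coordinates $x,y,p$ centred at $o$ in which $D^+$ and $D^-$ are generated by
$$\fZ_1=\partial_p,\qquad \fZ_2=\partial_x+p\partial_y+B(x,y,p)\partial_p,$$
where $B$ is holomorphic and $B(0)=0$.
\end{prop}

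\begin{pf}
Choose generators $\fZ_1,\fZ_2$ of type $(1,0)$, each with one coefficient equal to $1$ in a holomorphic chart. Integrability of $D^\pm$ and of the CR-structure says that $[\bar\fZ_i,\fZ_j]$ is a combination of $\bar\fZ_i$ and $\fZ_j$ for all $i,j$. Hence the coefficients of $\fZ_j$ are annihilated by $\bar\fZ_1$ and $\bar\fZ_2$, and so by $[\bar\fZ_1,\bar\fZ_2]$. These three fields are independent by ellipticity. Thus $\fZ_1,\fZ_2$ are holomorphic.

Take independent first integrals $x,y$ of $\fZ_1$, vanishing at $o$, with $\fZ_2x\ne0$, and rescale $\fZ_2$ so that $\fZ_2x=1$. After subtracting from $y$ a polynomial in $x$, the functions $p=\fZ_2y$ and $B=\fZ_2p$ vanish at $o$. Since $[\fZ_1,\fZ_2]$ annihilates $x$ and is independent of $\fZ_1$, we have $\fZ_1p=[\fZ_1,\fZ_2]y\neq0$. So $x,y,p$ are the required coordinates.
\end{pf}

We say that $M$ \emph{corresponds} to the ODE $y''=B(x,y,y')$. The ODE determines $M$, the CR-functions being those annihilated by $\bar\fZ_1$ and $\fZ_2$. For $B=0$ the functions $z_1=p$, $w_1=y-xp$, $z_2=\bar x$, $w_2=\bar y$ identify $M$ with the quadric $\bar w_2=w_1+z_1\bar z_2$.

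An \emph{equivalence} of two ODE is a biholomorphism of $(\C^2,0)$ that preserves the direction $p=0$ at $0$ and takes solutions to solutions. It lifts to an equivalence of the CR-manifolds.

\begin{rem}\label{swap}
Interchanging $\fZ_1$ and $\fZ_2$ in the construction gives the \emph{dual} ODE. Interchanging the names of $D^+$ and $D^-$ conjugates the canonical complex structure and replaces $(\fZ_1,\fZ_2)$ by $(\bar\fZ_2,\bar\fZ_1)$. Hence $M$ also corresponds to the complex conjugate of the dual ODE.
\end{rem}

The dimension of the isotropy group is that of its Lie algebra, which consists of the infinitesimal automorphisms vanishing at $o$. These are the real parts of the holomorphic vector fields that vanish at $o$ and preserve both direction fields. We denote the complex Lie algebra of such fields by $\fh$, so the isotropy group has real dimension $2\dim\fh$.

A field preserves both direction fields if and only if it has the form
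$$X=\xi(x,y)\partial_x+\eta(x,y)\partial_y+\bigl(\eta_x+(\eta_y-\xi_x)p-\xi_yp^2\bigr)\partial_p$$
and satisfies Lie's equation
\begin{multline}\label{lie}
XB+(2\xi_x-\eta_y+3p\xi_y)B\\
=\eta_{xx}+(2\eta_{xy}-\xi_{xx})p+(\eta_{yy}-2\xi_{xy})p^2-\xi_{yy}p^3.
\end{multline}
It vanishes at $o$ if $\xi(0)=\eta(0)=\eta_x(0)=0$. We usually omit the $\partial_p$-component from the notation. For $B=0$ we find that $\fh$ is the $5$-dimensional algebra of projective fields
\begin{equation}\label{flat}
(ax+sy)\partial_x+by\partial_y+(tx+uy)E,\qquad E=x\partial_x+y\partial_y,
\end{equation}
with $a,b,s,t,u\in\C$.

\section{Dual ODE and reduction to cubic ODE}\label{dual}

We call an ODE \emph{cubic} if $I=B_{pppp}$ vanishes identically. Differentiating (\ref{lie}) four times with respect to $p$ gives, for any ODE,
\begin{equation}\label{tresse}
XI+(3\eta_y-2\xi_x-5p\xi_y)I=0.
\end{equation}

\begin{lem}\label{cubic}
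If $\dim\fh\ge2$, then the ODE or its dual is cubic.
\end{lem}

\begin{pf}
The linear part of $X\in\fh$ has the eigenvalues $\eta_y(0)-\xi_x(0)$ and $\xi_x(0)$ on the two distinguished directions at $o$. Let $\fn\subset\fh$ be the subspace where both vanish, and let $\gamma_j$ be the integral curve of $\fZ_j$ through $o$. Passing to the dual ODE preserves $\fn$ and interchanges $\gamma_1$ and $\gamma_2$. It is therefore enough to prove the following claim, whose conclusion cannot hold for both ODE.

\smallskip
\emph{If $I\not\equiv0$, then $\fn\neq0$, and every non-zero $X\in\fn$ vanishes identically on $\gamma_1$ but not on $\gamma_2$.}
\smallskip

Give $x,y,p$ the weights $1,2,1$ and $\partial_x,\partial_y,\partial_p$ the opposite weights. Let $I^0\ne0$ be the part of $I$ of lowest weight $m\geq 0$. For $0\ne X\in\fh$ let $X^0=\xi^0\partial_x+\eta^0\partial_y$ be its part of lowest weight $w$. We have $w\ge0$ because $X$ vanishes at $o$. Since $B(0)=0$, the left side of (\ref{lie}) contains only weights greater than $w$. Thus $X^0$ solves (\ref{lie}) with $B=0$ and has the form (\ref{flat}). There the terms with $a,b$ have weight $0$, those with $s,t$ weight $1$, and that with $u$ weight $2$.

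The part of weight $m+w$ of (\ref{tresse}) is the polynomial identity
\begin{equation}\label{low}
X^0I^0+(3\eta^0_y-2\xi^0_x-5p\xi^0_y)I^0=0.
\end{equation}
If $(\xi_x(0),\eta_y(0))=(1,2)$, then $X^0=x\partial_x+2y\partial_y+p\partial_p$ and (\ref{low}) reads $(m+4)I^0=0$, which is false. So the linear map $X\mapsto(\xi_x(0),\eta_y(0))$ has rank at most $1$, and its kernel $\fn$ is not zero.

Now let $0\neq X\in\fn$, and let $c(x,y)p^r$ be the term of $I^0$ of highest degree in $p$. The coefficient of $p^{r+1}$ in (\ref{low}) is $-(r+5)c\,\xi^0_y$. Hence $\xi^0_y=0$, that is, $s=u=0$. Since also $a=b=0$, we get $X^0=txE$ with $t\ne0$. In particular $\xi$ and $\eta$ have no linear terms, so $X$ vanishes on $\gamma_1=\{x=y=0\}$. On $\gamma_2$ we have $y=O(x^2)$ and therefore $\xi=tx^2+O(x^3)\not\equiv0$.
\end{pf}

\section{Normal coordinates for cubic ODE}\label{norm}

We call an ODE \emph{normal} if
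$$B=(y-xp)^2\bigl(P(x,y)+Q(x,y)p\bigr)$$
with holomorphic $P,Q$. In terms of $z=(x,y)$ and the $1$-form $\omega=P\,dx+Q\,dy$, its arbitrarily parametrized solutions are described by
$$\det(\dot z,\ddot z)=\det(z,\dot z)^2\,\omega(\dot z).$$
Consider a projective map
\begin{equation}\label{proj}
\Phi(z)=\frac{Az}{h(z)},
\end{equation}
where $A$ is an invertible upper triangular matrix and $h$ is an affine function with $h(0)=1$. It multiplies $\det(z,\dot z)$ by $h^{-2}\det A$. It multiplies $\det(\dot z,\ddot z)$, which is the Wronskian of $1,x,y$, by $h^{-3}\det A$. Hence $\Phi$ takes a normal ODE to a normal ODE, and the new form $\tilde\omega$ is given by
\begin{equation}\label{rule}
\Phi^*\tilde\omega=\frac{h}{\det A}\,\omega.
\end{equation}

The next lemma is a version, for the plane, of the normal coordinates of \cite{VT}.

\begin{lem}\label{normal}
Every cubic ODE is equivalent to a normal one. Every equivalence between normal ODE has the form (\ref{proj}).
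\end{lem}

\begin{pf}
The geodesics of a holomorphic affine connection satisfy a cubic ODE in any coordinates. Conversely, $B=\sum_{j=0}^3 b_j(x,y)p^j$ arises from the geodesic equations
$$\ddot x=-b_3\dot y^2,\qquad \ddot y=b_0\dot x^2+b_1\dot x\dot y+b_2\dot y^2.$$
Using the exponential map at $0$ as a chart, we may thus assume that the lines through $0$ are solutions, i.e., $B(x,y,y/x)=0$.

Put $v=y-xp$. By Gauss's lemma in $\C\{x,y\}[p]$ we have $B=vR$, where $R$ has degree at most $2$ in $p$. The function
$$q(x,y)=x^2R(x,y,y/x)$$
is holomorphic and has no terms of degree less than $2$. Again by Gauss's lemma, the ODE is normal if and only if $q=0$.

We compute how $q$ changes under $\tilde z=z/h$, where now $h$ is any holomorphic function with $h(0)=1$. Such a map preserves the lines through $0$. Put $g=h-Eh$ and $G=g+vh_y$. Then $\fZ_2\tilde x=G/h^2$ and $\tilde y\,\fZ_2\tilde x-\tilde x\,\fZ_2\tilde y=v/h^2$, so
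$$\tilde v=\frac vG,\qquad \tilde x\tilde\fZ_2=\frac hG\,x\fZ_2 .$$
From $\fZ_2v=-xB$ we get $x^2R=-(x\fZ_2v)/v$, and likewise in the new coordinates. Therefore
$$\tilde x^2\tilde R=\frac hG\Bigl(x^2R+\frac{x\fZ_2G}{G}\Bigr).$$
The field $x\fZ_2$ is tangent to $\{v=0\}$ and acts there as $E$ on functions of $x,y$. Restriction to $v=0$ yields
\begin{equation}\label{q}
\tilde q(\tilde z)=\frac{h}{g^2}\,(Eg+qg).
\end{equation}

Let a subscript $n$ denote the homogeneous part of degree $n$, on which $E$ acts as multiplication by $n$. The convergent series
$$g=\exp\Bigl(-\sum_{n\ge2}\frac{q_n}{n}\Bigr)=1+\sum_{n\ge2}g_n,\qquad h=1+\sum_{n\ge2}\frac{g_n}{1-n}$$
satisfy $Eg+qg=0$ and $h-Eh=g$. This proves the first statement.

Let $\Phi=(\Phi_1,\Phi_2)$ be an equivalence between normal ODE. After composing with a linear map (\ref{proj}) we may assume $d\Phi(0)=\id$. Then $\Phi$ takes each solution $y=cx$ with small $c$ to the solution through $0$ with the same slope, that is, to itself. Hence $x\Phi_2=y\Phi_1$, and $\Phi=z/h$ with $h$ holomorphic and $h(0)=1$. Since $q=\tilde q=0$, (\ref{q}) gives $0=Eg=\sum n(1-n)h_n$. So $h$ is affine.
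\end{pf}

We apply Lemma \ref{normal} and (\ref{rule}) to flows. For a normal ODE it follows that $\fh$ consists of those fields $X$ of the form (\ref{flat}) that satisfy
\begin{equation}\label{sym}
\Lie_X\omega+(a+b+tx+uy)\,\omega=0,
\end{equation}
where $\Lie$ is the Lie derivative in the $x,y$-plane.

\section{Classification of ODE with two isotropic symmetries}\label{class}

Consider a normal ODE with $\omega\ne0$ and $\dim\fh\ge2$. Let $\omega^0\neq0$ be the lowest part of $\omega$, with coefficients homogeneous of ordinary degree $n$. Then $\Lie_E\omega^0=(n+1)\omega^0$.

An element of $\fh$ is determined by its linear part in the $x,y$-plane. Indeed, if $\lambda E\in\fh$ with $\lambda=tx+uy\neq0$, then (\ref{sym}) gives
$$(n+2)\lambda\,\omega^0+\omega^0(E)\,d\lambda=0.$$
Evaluating on $E$ we obtain $(n+3)\lambda\,\omega^0(E)=0$. So $\omega^0(E)=0$ and then $\omega^0=0$, a contradiction.

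Moreover, $E$ is not a linear part, since (\ref{sym}) would give $(n+3)\omega^0=0$. Thus $\dim\fh=2$, and the linear parts form a subalgebra complementary to $\C E$ in the span of $E$, $x\partial_x$, $y\partial_x$. It contains elements $x\partial_x+bE$ and $y\partial_x+b'E$, and hence their commutator $y\partial_x$. So $\fh$ has a basis $S,N$ with $[N,S]=N$ and with linear parts
$$S^0=ax\partial_x+by\partial_y\quad(a=b+1),\qquad N^0=y\partial_x.$$

By (\ref{sym}) the operator $\Lie_{S^0}+a+b$ annihilates $\omega^0$. It multiplies each monomial $1$-form by a number $\mu a+\nu b$ with positive integers $\mu,\nu$. One of these numbers must vanish, so $-1<b<0<a$.

Write $S=S^0+(t_0x+u_0y)E$ and put $h=1+t_0x/a+u_0y/b$. Then $Sh=(t_0x+u_0y)h$, so the projective map $z\mapsto z/h$ takes $S$ to $S^0$. It keeps the ODE normal and does not change linear parts. In the new coordinates $N=y\partial_x+(tx+uy)E$ for some $t,u$, and $[N,S]=N$ reads $(a+1)t=(b+1)u=0$. Hence
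$$S=(b+1)x\partial_x+by\partial_y,\qquad N=y\partial_x.$$

For $N$, equation (\ref{sym}) says $P_x=0$ and $P+yQ_x=0$. Its solutions are
$$\omega=f_0(y)(y\,dx-x\,dy)+f_1(y)\,dy,$$
that is, $B=f_0(y)(y-xp)^3+f_1(y)\,p\,(y-xp)^2$. For $S$, the left side of (\ref{sym}) multiplies
$$y^k(y\,dx-x\,dy)\ \text{ by }\ (k+4)b+2,\qquad y^\ell dy\ \text{ by }\ (\ell+3)b+1.$$
Therefore $f_0=C_0y^k$ and $f_1=C_1y^\ell$, with $k=2\ell+2$ if $C_0C_1\neq0$. By (\ref{rule}) the map $(x,y)\mapsto(cx,y)$ replaces $(C_0,C_1)$ by $(C_0/c^2,C_1/c)$. We arrive at (\ref{first}) if $C_1=0$ and at (\ref{second}) otherwise.

Conversely, (\ref{first}) and (\ref{second}) are normal with $\omega\neq0$. By the same formulae they admit $N$ and $S$, with $b=-2/(k+4)$ and $b=-1/(\ell+3)$, respectively. So the argument above applies to them and gives $\dim\fh=2$.

We can now prove \cite[Theorem 1]{ES05}.

\begin{theo}[Ezhov--Schmalz]\label{main}
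Let $M$ be a torsion-free elliptic CR-manifold and let $d$ be the real dimension of its isotropy group at $o$. Then
\begin{enumerate}
\item $d=10$ if and only if the germ $(M,o)$ is equivalent to the quadric;
\item $d=4$ if and only if $(M,o)$ corresponds to an ODE (\ref{first}) or (\ref{second});
\item otherwise $d\le3$, and in fact $d\in\{0,2\}$.
\end{enumerate}
\end{theo}

\begin{pf}
Recall that $d=2\dim\fh$. We have seen that $\dim\fh=5$ for the quadric and $\dim\fh=2$ for (\ref{first}) and (\ref{second}). Suppose that $\dim\fh\ge2$. By Lemma \ref{cubic} and Remark \ref{swap}, $M$ corresponds to a cubic ODE, and by Lemma \ref{normal} to a normal one. If $\omega=0$, then $M$ is the quadric. If $\omega\ne0$, the classification above leads to (\ref{first}) or (\ref{second}). In all other cases, therefore, $\dim\fh\le1$.
\end{pf}

\section{An elliptic CR-manifold with torsion}\label{tors}

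Theorem \ref{main} does not extend to manifolds with torsion. The following example is modelled on \v Cap's construction of elliptic CR-structures from almost complex projective structures \cite{Cap}.

On $\C^3$ take as Cauchy--Riemann operators the commuting fields
$$\partial_{\bar p},\qquad \fZ_2=\partial_x+p\partial_y+B\partial_p,\quad\text{where } B=\bar y^2p^2(y-xp).$$
This CR-structure is real analytic, hence embeddable. It has the same Levi form as the quadric. Since $\bar\fZ_2B\not\equiv0$, the bundle $D^-$ is not integrable, so the torsion does not vanish identically near $0$. Consider the maps
$$(x,y,p)\mapsto\Bigl(\alpha x+\beta y,\ \delta y,\ \frac{\delta p}{\alpha+\beta p}\Bigr),\qquad \alpha\in\C\setminus\{0\},\ \beta\in\C,\ |\delta|=1.$$
They fix $0$ and preserve the direction of $\partial_{\bar p}$. Substituting such a map into $B$ multiplies $B$ by $\alpha\delta(\alpha+\beta p)^{-3}$, which is exactly the condition for preserving the direction of $\fZ_2$. Thus the isotropy group at $0$ has dimension at least $5$, although the manifold is not equivalent to the quadric.

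\end{document}
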